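\documentclass[11pt]{amsart}

\usepackage{amssymb,cite,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\subgrp}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\zero}{\ol{0}}
\newcommand{\one}{\ol{1}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Hbul}{\opH^\bullet}
\newcommand{\Hloc}{\widehat{\opH}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\renewcommand{\Pr}{\mathbb{P}_r}
\newcommand{\Pone}{\mathbb{P}_1}
\newcommand{\Gar}{\mathbb{G}_{a(r)}}
\newcommand{\Vrg}{V_r(G)}
\newcommand{\wtrho}{\widetilde{\rho}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
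\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Support schemes for infinitesimal supergroups via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Drupieski and Kujawa that describe the cohomological spectrum of an infinitesimal unipotent supergroup scheme, and the supports of its finite-dimensional modules, in non-cohomological terms. The proof is a fixed point argument for a single commutative superalgebra. It uses no earlier detection theorem, no universal extension classes, and no classification of subgroups. It applies to all infinitesimal supergroup schemes, unipotent or not.
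\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quillen \cite{Quillen} determined the spectrum of the cohomology ring of a finite group by studying fixed points of elementary abelian groups. The corresponding theorem for infinitesimal group schemes, due to Suslin, Friedlander, and Bendel \cite{SFB1,SFB2}, was proved by different means: the universal classes of Friedlander and Suslin \cite{FS} supply enough cohomology, and a detection theorem shows that there is not too much. Drupieski and Kujawa \cite{DK} carried this second method over to infinitesimal unipotent supergroup schemes in odd characteristic.

The purpose of this paper is to show that a fixed point argument also works for infinitesimal supergroups. It yields the main theorems of \cite{DK} at full strength from elementary homological algebra, and it does not require the supergroup to be unipotent.

\subsection{Overview}

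Let $k$ be a field of characteristic $p \geq 3$, and let $G$ be an infinitesimal $k$-supergroup scheme of height $\leq r$. Write $\Vrg$ for the affine scheme of Hopf superalgebra homomorphisms $\Pr \rightarrow kG$, where $\Pr$ is the Hopf superalgebra recalled in Section \ref{subsec:Pr}. Set $H(G,k) = \bigoplus_n \opH^n(G,k)_{\ol{n}}$ and $\abs{G} = \Spec H(G,k)$. Pulling back along the universal homomorphism gives an algebra map $\psi_r: H(G,k) \rightarrow k[\Vrg]$, and hence a morphism $\Psi_r: \Vrg \rightarrow \abs{G}$.

\begin{theorem*}[Theorem \ref{thm:spectrum}]
Every element in the kernel of $\psi_r$ is nilpotent, and every $p^r$-th power in $k[\Vrg]$ lies in the image of $\psi_r$. In particular, $\Psi_r$ is a finite universal homeomorphism.
\end{theorem*}

A finite-dimensional $G$-supermodule $M$ has a cohomological support $\abs{G}_M \subseteq \abs{G}$. It also determines the set $\Vrg_M \subseteq \Vrg$ of points at which $M$ has infinite projective dimension over the subalgebra $\Pone \subseteq \Pr$.

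\begin{theorem*}[Theorem \ref{thm:support}]
One has $\Psi_r^{-1}(\abs{G}_M) = \Vrg_M$, and the induced morphism $\Vrg_M \rightarrow \abs{G}_M$ is a finite universal homeomorphism.
\end{theorem*}

For $G$ unipotent these are Theorems 5.1.3 and 5.4.1 of \cite{DK}. The proof given there has three main inputs. The $p^r$-th powers come from extension classes between strict polynomial superfunctors \cite{Drupieski}, together with a calculation of their restrictions to multiparameter supergroups \cite{DKgraded}. The nilpotence statements are reduced to elementary supergroups by the detection theorems of Benson, Iyengar, Krause, and Pevtsova \cite{BIKP1}, which rest on Steenrod operations and a classification. The elementary supergroups are then treated family by family, using \cite{DKspectrum} and a theorem of Avramov and Iyengar \cite{AI}. We use none of these results. We also do not use the finite generation of cohomology, and we take only definitions from \cite{DK}.

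Instead we consider a commutative superalgebra $A$ with an action of $kG \otimes \Pr$. It is a quotient of the symmetric superalgebra on $k[G] \otimes \Pr$ by a few explicit relations. Let $y$ be the odd class in $\opH^1(\Pr,k)$. The theorems follow from three facts.
	\begin{enumerate}
	\item After inverting $y$, the algebra $A$ has the same cohomology as $k$ (Proposition \ref{prop:comparison}). This comes from the exactness of the Koszul complex.
	\item The $p^r$-th power of an even element of $A$ is invariant (Lemma \ref{lemma:powers}), so by (1) it gives rise to a cohomology class for $G$. Since $A$ maps onto $k[\Vrg]$, this accounts for the $p^r$-th powers.
	\item After inverting $y$, nilpotence in the cohomology of $A$ is detected on those $G$-orbits in $\Spec A$ that are preserved by $\Pr$, and each such orbit determines a homomorphism from $\Pr$ to the group algebra of $G$ (Theorem \ref{thm:localization}). This accounts for the kernel and the supports at once.
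	\end{enumerate}

\subsection{Related work}

The plan of enlarging the coefficients and then localizing to fixed points is Quillen's \cite{Quillen}, and goes back to Smith theory. The model for (3) is the observation that, for finite groups $H$ and $G$, the $H$-fixed points of $\operatorname{Map}(H,G)/G$ are the homomorphisms $H \rightarrow G$. Passing to an ideal that is maximal for the non-nilpotence of a class is a standard device in proofs of nilpotence theorems.

The closest precedent for (1) is the work of Troesch \cite{Troesch}, who resolved Frobenius twists by symmetric powers carrying a $p$-differential. These complexes were developed further by Touz\'e \cite{Touze} and were extended to superfunctors by Drupieski and Kujawa \cite{DKTroesch}. Proposition \ref{prop:poincare} is a variant of their exactness theorems, and we prove it directly. Its key step, deducing the periodicity of symmetric powers from the Koszul complex, is adapted from the modular invariant theory of cyclic groups; see Almkvist and Fossum \cite{AF} and Symonds \cite{Symonds}. Lemmas \ref{lemma:pd} and \ref{lemma:closed} are versions of \cite[Propositions 3.1.4 and 4.3.1]{DK}, which are obtained there from matrix factorizations.

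Supports for unipotent finite supergroup schemes have also been described by $\pi$-points \cite{BIKP2,BIKP3}, again on the basis of \cite{BIKP1}. The extension to non-unipotent $G$ is raised as a problem in \cite[\S1.2]{DK}, and we know of no earlier solution. Here it costs only a few lines, in the proofs of Lemma \ref{lemma:pd} and Theorem \ref{thm:localization}.

\subsection{Conventions}

Throughout, $k$ is a field of characteristic $p \geq 3$, $r$ is a positive integer, and $q = p^r$. We fix an infinitesimal $k$-supergroup scheme $G$ of height $\leq r$. Thus $k[G]$ is finite-dimensional, and $f^q = 0$ for each $f$ in its augmentation ideal $I_G$. The group algebra is the dual $kG = k[G]^\#$, and counits are denoted $\epsilon$.

All algebras, modules, and ideals are $\mathbb{Z}_2$-graded, and we usually drop the prefix `super'. In particular, `commutative' means supercommutative and $S(X)$ is the symmetric superalgebra. Parity change is denoted $\Pi$, and Koszul signs are left implicit in formulas. Extension groups include odd maps. They, and also projective dimensions, are then unchanged if parity is forgotten. The word \emph{graded} refers to an additional $\mathbb{Z}$-grading by \emph{weight}.

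Let $U$ be a cocommutative Hopf superalgebra. A \emph{$U$-algebra} is an algebra in the category of $U$-modules. An ideal in it is \emph{stable} if it is a $U$-submodule, and a nonzero $U$-algebra is \emph{simple} if it has no nonzero proper stable ideal. The ring $\Hbul(U,k)$ acts on $\Ext_U^\bullet(X,Y)$ by cup products, compatibly up to sign with long exact sequences; for $X = k$ this is the Yoneda action. If $X$ is an equivariant module over a $U$-algebra $R$, then the action on $\Hbul(U,X)$ factors through the ring $\Hbul(U,R)$. We say that a class in $\Hbul(U,k)$ is \emph{nilpotent on $R$} if its image in $\Hbul(U,R)$ is nilpotent. The subring $\bigoplus_n \opH^n(U,k)_{\ol{n}}$ is commutative in the ordinary sense. We use Shapiro's lemma, the tensor identity, and the K\"unneth formula freely.

\section{Preliminaries}

\subsection{The Hopf superalgebra \texorpdfstring{$\Pr$}{Pr}} \label{subsec:Pr}

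Let
	\[
	\Pr = k[u_0,\ldots,u_{r-1},v]/\subgrp{u_0^p,\ldots,u_{r-2}^p,u_{r-1}^p+v^2},
	\]
where the $u_i$ are even, $v$ is odd, and the variables commute in the ordinary sense. For $0 \leq \ell < q$ with base-$p$ digits $\ell_i$, put $\gamma_\ell = \prod_i u_i^{\ell_i}/\ell_i!$. The coproduct is determined by $\Delta(\gamma_\ell) = \sum_{i+j=\ell} \gamma_i \otimes \gamma_j$ and the requirement that $v$ be primitive. Giving $u_i$ weight $2p^i$ and $v$ weight $q$ makes $\Pr$ a connected graded Hopf superalgebra. In particular, each finite-dimensional graded $\Pr$-module is an iterated extension of trivial modules.

The even part $Q$ of $\Pr$ is a Hopf subalgebra, with $\Pr = Q \oplus Qv$, and the quotient $C = \Pr/\subgrp{v}$ is the group algebra of $\Gar$. Write $u = u_{r-1}$ and $\Pone = k[u,v]/\subgrp{u^p+v^2}$. As an algebra, $\Pr$ is the tensor product of $\Pone$ and the algebras $k[u_i]/\subgrp{u_i^p}$ for $i < r-1$. So $\Pone$ is both a subalgebra and a quotient algebra of $\Pr$.

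Let $E = \Hom_Q(\Pr,k)$. This $\Pr$-algebra has a basis $1,\tau$, where $\tau$ is odd and $Q$-invariant and $v\tau = 1$. Let $y \in \opH^1(\Pr,k)_{\one}$ be the class of the extension
	\begin{equation} \label{eq:E}
	0 \rightarrow k \rightarrow E \rightarrow \Pi k \rightarrow 0,
	\end{equation}
which is inflated from $\Pone$. The image of $y$ in $\opH^1(\Pr,E)$ is zero. Since $\Hbul(\Pone,E) = \Hbul(k[u],k)$, the long exact sequence for \eqref{eq:E} shows that $\Hbul(\Pone,k)$ is a free $k[y]$-module on $1$ and the even class $\lambda_r \in \opH^1(\Pone,k)$ dual to $u$. The K\"unneth formula now gives
	\begin{equation} \label{eq:HPr}
	\Hbul(\Pr,k) = k[x_1,\ldots,x_{r-1},y] \otimes \Wedge(\lambda_1,\ldots,\lambda_r),
	\end{equation}
where for $i < r$ the even classes $x_i \in \opH^2$ and $\lambda_i \in \opH^1$ come from the factor $k[u_{i-1}]/\subgrp{u_{i-1}^p}$. Let $\chi: \Hbul(\Pr,k) \rightarrow k$ be the algebra map that sends $y$ to $1$ and the other generators to $0$. (It is called $\varepsilon$ in \cite{DK}.) Then
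	\begin{equation} \label{eq:chi}
	\eta|_{\Pone} = \chi(\eta) \cdot y^n \quad \text{for all } \eta \in \opH^n(\Pr,k)_{\ol{n}}.
	\end{equation}

From now on we set
	\[
	U = kG \otimes \Pr,
	\]
with $kG$ in weight $0$, and we also write $y$ for the class $1 \otimes y \in \opH^1(U,k)$. Statements about $U$ apply to $\Pr$ by taking $G$ to be trivial.

In the minimal graded resolution of $k$ over $\Pr$, the generators dual to $\lambda_i$, $x_i$, and $y$ have weights $2p^{i-1}$, $2p^i$, and $q$. So by \eqref{eq:HPr} its $n$-th term is generated in weights $\leq nq$. Tensoring with a resolution over $kG$, we obtain a resolution $F_\bullet \rightarrow k$ by graded $U$-modules such that
	\begin{equation} \label{eq:F}
	\text{$F_n$ is free on finitely many generators, all of weight between $0$ and $nq$.}
	\end{equation}
In particular, $\Hbul(U,-)$ commutes with direct sums and filtered colimits.

\subsection{Commutative module algebras}

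If $R$ is a $\Pr$-algebra, then the map
	\[
	\delta: R \rightarrow R[s]/\subgrp{s^q}, \qquad \delta(b) = \textstyle \sum_{\ell < q} \gamma_\ell(b) s^\ell,
	\]
is an algebra homomorphism, and $v$ acts on $R$ as an odd derivation.

\begin{lemma} \label{lemma:powers}
If $b$ is an even element of a commutative $U$-algebra $R$, then $b^q$ is $U$-invariant.
\end{lemma}

\begin{proof}
We have $\delta(b^q) = \delta(b)^q = b^q$ and $v(b^q) = qb^{q-1}v(b) = 0$. The coaction of $k[G]$ is an algebra map sending $b$ to $b \otimes 1$ plus a sum of even terms $b_i \otimes f_i$ with $f_i \in I_G$. Since $f_i^q = 0$, it sends $b^q$ to $b^q \otimes 1$.
\end{proof}

\begin{lemma} \label{lemma:nil}
Let $R$ be a commutative $U$-algebra, let $\fn \subset R$ be a stable ideal consisting of nilpotent elements, and let $\Lambda$ be any $U$-algebra. Then each class in the image of $\opH^n(U,\fn \otimes \Lambda) \rightarrow \opH^n(U,R \otimes \Lambda)$ is nilpotent.
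\end{lemma}

\begin{proof}
Represent the class by a cocycle $c: F_n \rightarrow \fn \otimes \Lambda$. The part of $F_n$ of weight $\leq 2nq$ is finite-dimensional, so $c$ maps it into $\fa \otimes \Lambda$ for a finitely generated, hence nilpotent, ideal $\fa \subseteq \fn$. The $j$-th power of the class is computed using a diagonal approximation $F_\bullet \rightarrow F_\bullet^{\otimes j}$, which we choose to preserve weights. By \eqref{eq:F}, the resulting cocycle sends each generator of $F_{nj}$ to a sum of products $c(e_1) \cdots c(e_j)$, where the $e_i \in F_n$ have nonnegative weights adding up to at most $njq$. At least half of the $e_i$ then have weight $\leq 2nq$, so these products vanish once $j$ is large.
\end{proof}

The next lemma says that $y$ sees only fixed points.

\begin{lemma} \label{lemma:simple}
Let $B$ be a simple commutative $\Pr$-algebra on which $\Pr$ acts nontrivially. Then the image of $y^2$ in $\opH^2(\Pr,B)$ is zero.
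\end{lemma}

\begin{proof}
First suppose $B_{\one} \neq 0$. The ideal $J = B_{\one}B$ is proper and $Q$-stable, and $v^2 \in Q$. So $\set{b \in J : vb \in J}$ is a proper stable ideal, and is therefore zero. It follows that $B_{\one}B_{\one} = 0$ and that $v$ is injective on $B_{\one}$. Now $a \cdot vb = v(ab)$ for $a$ even and $b$ odd, so $B_{\one} \oplus vB_{\one}$ is a nonzero stable ideal. Hence $v\tau = 1$ for some $\tau \in B_{\one}$. This element is $Q$-invariant, because $v$ is injective on $B_{\one}$ and commutes with $Q$. Thus the unit $k \rightarrow B$ factors through $E$, and already $y$ maps to zero.

Now suppose $B$ is purely even, so that $\Pr$ acts through $C$. The invariants form a field $K$ by simplicity, and $K \neq B$. The augmentation ideal of $C$ is nilpotent, so it sends some $b \notin K$ into $K$. Its square then kills $b$, whence $\delta(b) = b + \sum_{i<r} c_i s^{p^i}$ with $c_i \in K$ not all zero. Let $i$ be minimal with $c_i \neq 0$, and put $t = (b/c_i)^{p^{r-1-i}}$. Then $\delta(t) = t + s^{q/p}$. So $u$ acts on the span of $1,t,\ldots,t^{p-1}$ as $d/dt$, while the other generators of $\Pr$ act as zero. Thus the unit $k \rightarrow B$ factors through the module $k[u]/\subgrp{u^p}$, inflated from $\Pone$. That module is isomorphic to $\Hom_{k[v]}(\Pone,k)$, so its second cohomology over $\Pone$ is $\opH^2(k[v],k) = 0$. Since $y^2$ is also inflated from $\Pone$, it maps to zero.
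\end{proof}

\section{Homological dimensions}

\subsection{Projective dimension over \texorpdfstring{$\Pone$}{P1}} \label{subsec:pd}

For $r > 1$ the subalgebra $\Pone \subset \Pr$ is not a Hopf subalgebra. We get around this by means of the finite-dimensional graded $\Pr$-module
	\[
	L = \Hom_{\Pone}(\Pr,k), \quad \text{which satisfies} \quad \Ext_{\Pr}^\bullet(X,L) = \Ext_{\Pone}^\bullet(X,k).
	\]
As a $Q$-module $L$ is $\Hom_{k[u]}(Q,k)$, so $\Ext_Q^i(-,L) = 0$ for $i \geq 2$. Also $L \otimes E \cong \Hom_Q(\Pr,L)$. Tensoring \eqref{eq:E} with $L$, we conclude for each $\Pr$-module $X$ that
	\begin{equation} \label{eq:periodic}
	y: \Ext_{\Pr}^i(X,L) \rightarrow \Ext_{\Pr}^{i+1}(X,L) \quad \text{is bijective for $i \geq 2$.}
	\end{equation}

\begin{lemma} \label{lemma:pd}
For a finite-dimensional $\Pr$-module $N$, the following are equivalent:
	\begin{enumerate}
	\item $\pd_{\Pone}(N) < \infty$;
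	\item $\Ext_{\Pone}^2(N,k) = 0$;
	\item $y$ is nilpotent on $\End_k(N) \otimes \End_k(L)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:periodic}, (1) implies (2). Conversely, (2) says that the localization of $N$ at the origin of the curve $u^p+v^2=0$ has projective dimension $\leq 1$. All other points of this curve are regular, so (1) follows.

The space $\Hom_k(N,L)$ is an equivariant module over $\End_k(N)^{\mathrm{op}} \otimes \End_k(L)$, which has the same underlying $\Pr$-module and unit as the algebra in (3). So (3) implies that $y$ acts nilpotently on $\Ext_{\Pr}^\bullet(N,L)$, and this gives (2) by \eqref{eq:periodic}.

Finally, assume (2). The cohomology of the algebra in (3) is $\Ext_{\Pr}^\bullet(N \otimes N^\# \otimes L,L)$. To see that it vanishes in degrees $i \geq 2$, it is enough to show that $\Ext_{\Pr}^i(N \otimes T,L) = 0$ for each composition factor $T$ of $N^\# \otimes L$. If $v$ kills $T$, then $T$ is trivial and this follows from (2) and \eqref{eq:periodic}. Otherwise $v$ is bijective on $T$, so $T \cong \Pr \otimes_Q T_{\zero}$, and the group in question is $\Ext_Q^i(N \otimes T_{\zero},L) = 0$.
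\end{proof}

\begin{proposition} \label{prop:pd}
Let $N$ be a finite-dimensional $\Pr$-module, and let $\eta \in \opH^n(\Pr,k)_{\ol{n}}$ with $n > 0$. Then $\eta$ is nilpotent on $\End_k(N) \otimes \End_k(L)$ if and only if $\chi(\eta) = 0$ or $\pd_{\Pone}(N) < \infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:chi}, the class $\eta' = \eta - \chi(\eta)y^n$ annihilates $\Ext_{\Pr}^\bullet(k,L) = \Hbul(\Pone,k)$. Since $L$ is an iterated extension of trivial modules, a power of $\eta'$ annihilates $\Ext_{\Pr}^\bullet(L,L)$. So $\eta'$ is nilpotent on $\End_k(L)$, and hence on $\End_k(N) \otimes \End_k(L)$. We may therefore replace $\eta$ by $\chi(\eta)y^n$ and apply Lemma \ref{lemma:pd}.
\end{proof}

\subsection{Acyclic modules}

For a $U$-module $X$, let $\Hloc(U,X)$ be the localization of $\Hbul(U,X)$ at the central element $y^2$. Call a $\Pr$-module $X$ \emph{acyclic} if $\Hloc(\Pr,X) = 0$. Direct sums and direct summands of acyclic modules are acyclic, and if two terms of a short exact sequence are acyclic then so is the third. It follows that the tensor product of an acyclic module with a finite-dimensional graded module is acyclic.

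Suppose $X$ is graded. We say that a cochain $F_n \rightarrow X$ that raises weights by $w$ has \emph{level} $w + nq$. The class $y$ has level $0$, so $\Hloc(U,X)$ is graded by level, and connecting homomorphisms raise the level by $q$. By \eqref{eq:F},
	\begin{equation} \label{eq:level}
	\text{if $X$ lies in weights $\geq m$, then $\Hloc(U,X)$ lies in levels $\geq m$.}
	\end{equation}

\begin{lemma} \label{lemma:addG}
Let $X$ be a graded $U$-module whose weights are bounded below. If $X$ is acyclic as a $\Pr$-module, then $\Hloc(U,X) = 0$.
\end{lemma}

\begin{proof}
Say $X$ lies in weights $\geq m$. Identify $k[G]$ with $\Hom_{\Pr}(U,k)$, and put $X' = X \otimes (k[G]/k)$. Then $\Hloc(U,X \otimes k[G]) = \Hloc(\Pr,X) = 0$, so the connecting map $\Hloc(U,X') \rightarrow \Hloc(U,X)$ is bijective. As a $\Pr$-module, $X'$ is a sum of copies of $X$ and $\Pi X$, so it satisfies the same hypotheses with the same $m$. Iterating and applying \eqref{eq:level}, we find that $\Hloc(U,X)$ lies in levels $\geq m + jq$ for every $j$.
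\end{proof}

Regard $C = \Pr/\subgrp{v}$ as a $\Pr$-module, and write $e \in C$ for its generator $1$.

\begin{lemma} \label{lemma:koszul}
The following $\Pr$-modules are acyclic:
	\begin{enumerate}
	\item the exterior powers $\Wedge^i C$ for $0 < i < q$;
	\item the components of positive polynomial degree in $S(\Pi(\Pr/\subgrp{v^2}))$;
	\item the components of positive polynomial degree in $S(C)/\subgrp{e^q}$.
	\end{enumerate}
\end{lemma}

\begin{proof}
(1) As a module, $C$ is isomorphic to the $\Pr$-algebra $k[\Gar] = k[t]/\subgrp{t^q}$, on which $\delta(t) = t+s$; indeed, the latter is generated by $t^{q-1}$. Let $R$ be the finite-dimensional local algebra of symmetric elements in $C^{\otimes i} = k[t_1,\ldots,t_i]/\subgrp{t_1^q,\ldots,t_i^q}$. The quotient $\Wedge^i C$ of $C^{\otimes i}$ is an equivariant $R$-module. Let $\fn$ be the largest stable ideal contained in the maximal ideal of $R$. Then $R/\fn$ is simple, and the action on it is nontrivial because $\gamma_i(t_1 \cdots t_i) = 1$. By Lemma \ref{lemma:simple}, every equivariant $R/\fn$-module is acyclic. The powers of $\fn$ give $\Wedge^i C$ a finite filtration by such modules.

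(2) We have $\Pr/\subgrp{v^2} = C \otimes \Wedge(v)$. So the component of degree $n > 0$ is $\bigoplus_i \Omega_i$, where $\Omega_i = \Wedge^i C \otimes S^{n-i} C$, and $v$ acts as the differential of the Koszul complex
	\begin{equation} \label{eq:koszul}
	0 \rightarrow \Omega_q \rightarrow \cdots \rightarrow \Omega_1 \rightarrow \Omega_0 \rightarrow 0.
	\end{equation}
This is an exact sequence of $C$-modules. Let $Z_i \subseteq \Omega_i$ be the kernel of $v$. The submodules $Z_i \oplus \bigoplus_{j>i} \Omega_j$ form a finite filtration with subquotients $Z_i \otimes E$. These are acyclic, since $y$ maps to zero in $\opH^1(\Pr,E)$.

(3) Now regard \eqref{eq:koszul} as a sequence of $\Pr$-modules on which $v$ acts as zero. The terms $\Omega_i$ with $0 < i < q$ are acyclic by (1), while $\Omega_0 = S^n C$ and $\Omega_q \cong S^{n-q} C$ (which is zero for $n < q$). So for $n > 0$ the connecting maps give an isomorphism
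	\[
	\Hloc(\Pr,S^n C) \cong \Hloc(\Pr,S^{n-q} C)
	\]
of modules over $k[x_1,\ldots,x_{r-1},y^{\pm 2}]$. If $q \nmid n$, it follows that $S^n C$ is acyclic. If $q \mid n$, it follows that $\Hloc(\Pr,S^n C) \cong \Hloc(\Pr,k)$, which is a noetherian module by \eqref{eq:HPr}. In the latter case $e^n$ is invariant by Lemma \ref{lemma:powers}, so $S^n C$ is the direct sum of the trivial module $ke^n$ and the submodule of elements of positive weight. A noetherian module is not isomorphic to a proper quotient of itself, so the second summand is acyclic.

Thus $S(C) = k[e^q] \oplus Y$, where $Y$ is acyclic and $e^qY \subseteq Y$. Then $S(C)/\subgrp{e^q} = k \oplus Y/e^qY$, and $Y/e^qY$ is acyclic because $e^qY \cong Y$.
\end{proof}

\begin{proposition} \label{prop:poincare}
Let $W$ be a finite-dimensional superspace, placed in weight $0$, and consider the graded $\Pr$-algebra
	\[
	A(W) = S(W \otimes \Pr)/\subgrp{(w \otimes 1)^q : w \in W_{\zero}}.
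	\]
Then $A(W)/k$ is acyclic.
\end{proposition}

\begin{proof}
Filter $W \otimes \Pr$ by the submodules
	\[
	\Phi^0 = W \otimes \Pr, \qquad \Phi^j = (W_{\zero} \otimes v^{2j-1}\Pr) \oplus (W_{\one} \otimes v^{2j}\Pr) \quad \text{for $j \geq 1$.}
	\]
Since $v$ is not a zero divisor in $\Pr$, the subquotients are made up of $W_{\zero} \otimes C$, which occurs for $j = 0$, and of weight shifts of $\Pi(\Pr/\subgrp{v^2})$. Extend the filtration multiplicatively to $A(W)$. Then $\Phi^jA(W)$ is a graded submodule lying in weights $\geq j$. The associated graded algebra is a tensor product of copies of $S(C)/\subgrp{e^q}$ and $S(\Pi(\Pr/\subgrp{v^2}))$.

Split each tensor factor by polynomial degree. This writes each subquotient of the filtration as a direct sum of finite tensor products of finite-dimensional graded modules. Apart from the summand $k$, each of these products has an acyclic factor by Lemma \ref{lemma:koszul}, and so is acyclic. Hence $A(W)/(k + \Phi^jA(W))$ is acyclic for each $j \geq 1$. Then $\Hloc(\Pr,A(W)/k) \cong \Hloc(\Pr,\Phi^jA(W))$ lies in levels $\geq j$ for every $j$ by \eqref{eq:level}, so it is zero.
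\end{proof}

\section{Support schemes}

\subsection{Homomorphisms and supports}

We recall the definitions from \cite[\S4]{DK}. For a purely even commutative $k$-algebra $R$, write $R\Pr$, $RG$, $RU$, and $X_R$ for the extensions of scalars of $\Pr$, $kG$, $U$, and a module $X$. Let $\Vrg(R)$ be the set of Hopf $R$-superalgebra homomorphisms $\rho: R\Pr \rightarrow RG$. Such a map is given by the coordinates of the images of the generators, subject to polynomial equations. So $\Vrg$ is an affine scheme of finite type, and $k[\Vrg]$ is generated by the functions $\rho \mapsto \subgrp{f,\rho(h)}$ for $f \in k[G]$ and $h \in \Pr$. Let $\rho_G \in \Vrg(k[\Vrg])$ be the universal homomorphism.

Each $\rho \in \Vrg(R)$ induces a map $\rho^*: \Hbul(G,k) \rightarrow \Hbul(R\Pr,R) = \Hbul(\Pr,k) \otimes R$. We extend $\chi$ to the target $R$-linearly.

\begin{definition}
The algebra map $\psi_r: H(G,k) \rightarrow k[\Vrg]$ is given by $\psi_r(z) = \chi(\rho_G^* z)$. For a finite-dimensional $G$-module $M$, set
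	\[
	\Vrg_M = \set{\fs \in \Vrg : \pd_{k(\fs)\Pone}(M_{k(\fs)}) = \infty},
	\]
where $k(\fs)\Pone \subseteq k(\fs)\Pr$ acts through the homomorphism corresponding to the point $\fs$.
\end{definition}

\begin{lemma} \label{lemma:closed}
The set $\Vrg_M$ is closed. If $K$ is a field, then $\rho \in \Vrg(K)$ lies over a point of $\Vrg_M$ if and only if $\pd_{K\Pone}(\rho^*M_K) = \infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:pd}, applied over $K$, the projective dimension is infinite if and only if $\Tor_2^{K\Pone}(K,\rho^*M_K) \neq 0$. Tensor a resolution of $k$ by finitely generated free $\Pone$-modules with $\rho_G^*M_{k[\Vrg]}$ over $\Pone$. This gives a complex of finitely generated free $k[\Vrg]$-modules whose fiber at $\rho$ computes the $\Tor$ group. Both claims follow, the first by the semicontinuity of rank.
\end{proof}

The \emph{graph} of $\rho \in \Vrg(R)$ is the Hopf superalgebra map $\wtrho = (\rho \otimes 1) \circ \Delta: R\Pr \rightarrow RU$. Its two projections are $\rho$ and the identity. So for $z \in H(G,k)$ and $\eta \in \Hbul(\Pr,k)$ we have $\wtrho^*(z \otimes \eta) = \rho^*(z) \cdot \eta$, and hence
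	\begin{equation} \label{eq:graph}
	\chi\big(\wtrho^*(z \otimes \eta)\big) = \chi(\eta) \cdot \psi_r(z)(\rho).
	\end{equation}
Multiplication $\wtrho(R\Pr) \otimes_R RG \rightarrow RU$ is bijective. So the commutative $U$-algebra
	\[
	\calO_\rho = \Hom_{\wtrho(R\Pr)}(RU,R)
	\]
identifies with $R[G] = \Hom_k(kG,R)$ as a $G$-algebra. For each $U$-algebra $\Lambda$, Shapiro's lemma gives a ring isomorphism
	\begin{equation} \label{eq:shapiro}
	\Hbul(U,\calO_\rho \otimes \Lambda) \cong \Hbul(R\Pr,\wtrho^*\Lambda_R).
	\end{equation}
It is induced by evaluation at $1$, and it takes the image of $\zeta \in \Hbul(U,k)$ to the image of $\wtrho^*\zeta$.

\subsection{The algebra \texorpdfstring{$A$}{A}}

View $k[G] \otimes \Pr$ as a graded $U$-module, with $G$ acting on $k[G] = \Hom_k(kG,k)$ by right translation and $\Pr$ acting on itself by multiplication.

\begin{definition}
Let $A$ be the quotient of $S(k[G] \otimes \Pr)$ by the relations
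	\[
	1 \otimes h = \epsilon(h) \quad \text{for $h \in \Pr$}, \qquad (f \otimes 1)^q = 0 \quad \text{for even $f \in I_G$}.
	\]
\end{definition}

The relations of the first kind span a $U$-submodule, and those of the second kind are invariant by Lemma \ref{lemma:powers}. So $A$ is a graded commutative $U$-algebra. Its weight $0$ part $A_0$ is a finite-dimensional local algebra, generated by the elements $f \otimes 1$. Since $G$ has height $\leq r$, the rule $f \otimes 1 \mapsto f$ defines a surjection of $G$-algebras
	\begin{equation} \label{eq:A0}
	A_0 \twoheadrightarrow k[G]
	\end{equation}
with nilpotent kernel.

\begin{proposition} \label{prop:comparison}
For each finite-dimensional graded $U$-module $\Lambda$, the unit of $A$ induces an isomorphism $\Hloc(U,\Lambda) \cong \Hloc(U,A \otimes \Lambda)$.
\end{proposition}

\begin{proof}
As a graded $\Pr$-algebra, $A = A(I_G)$. So $(A/k) \otimes \Lambda$ is acyclic by Proposition \ref{prop:poincare}. Its weights are bounded below, so $\Hloc(U,(A/k) \otimes \Lambda) = 0$ by Lemma \ref{lemma:addG}.
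\end{proof}

\subsection{Localization to fixed points}

\begin{theorem} \label{thm:localization}
Let $\Lambda$ be a finite-dimensional graded $U$-algebra, and let $\zeta \in \opH^m(U,k)_{\ol{m}}$ be a multiple of $y$. Then $\zeta$ is nilpotent on $\Lambda$ if and only if $\wtrho^*\zeta$ is nilpotent on $\wtrho^*\Lambda_K$ for every field extension $K/k$ and every $\rho \in \Vrg(K)$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Suppose $\zeta$ is not nilpotent on $\Lambda$. Write $\calH(R) = \Hbul(U,R \otimes \Lambda)$ when $R$ is a commutative $U$-algebra or a stable ideal in one. Since $y$ divides $\zeta$, the image of $\zeta$ in $\Hloc(U,\Lambda)$ is not nilpotent. By Proposition \ref{prop:comparison}, $\zeta$ is then not nilpotent in $\calH(A)$. We will find $\rho$ such that $\zeta$ is not nilpotent in $\calH(\calO_\rho)$. By \eqref{eq:shapiro}, this will finish the proof.

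\smallskip
\emph{Step 1: passage to a simple local algebra.} Cohomology commutes with filtered colimits, so Zorn's lemma gives a stable ideal $J \subset A$ that is maximal subject to $\zeta$ not being nilpotent in $\calH(A/J)$. Put $R = A/J$. If $\fa \subseteq R$ is a nonzero stable ideal, then by maximality and the long exact sequence, some power of $\zeta$ lies in the image of $\calH(\fa) \rightarrow \calH(R)$. Multiplying two such powers, we see that the product of two nonzero stable ideals of $R$ is nonzero.

Let $\Sigma$ be the set of nonzero even invariants of $R$, and let $c \in \Sigma$. Both $cR$ and the annihilator of $c$ are stable ideals, so $c$ is not a zero divisor. Then $cR \cong R$, and so $\zeta^i \in c\calH(R)$ for some $i$. If $c\zeta^j = 0$, it would follow that $\zeta^{i+j} = 0$. Hence $\zeta$ is not nilpotent in $\Sigma^{-1}\calH(R) = \calH(\Sigma^{-1}R)$.

Let $K_0$ be the fraction field of the domain $\Sigma \cup \set{0}$, let $K$ be its algebraic closure, and put $R' = \Sigma^{-1}R \otimes_{K_0} K$. Then $\zeta$ is not nilpotent in $\calH(R') = \calH(\Sigma^{-1}R) \otimes_{K_0} K$. By Lemma \ref{lemma:powers}, the $q$-th power of each even element of $R'$ lies in $K$. So $R'$ is the direct sum of $K$ and its nilradical. Let $\fn$ be the largest stable ideal contained in the nilradical, and put $O = R'/\fn$. This is a simple $U$-algebra, and $O = K \oplus \fm$, where $\fm$ is the unique maximal ideal and consists of nilpotent elements. By Lemma \ref{lemma:nil}, $\zeta$ is not nilpotent in $\calH(O)$.

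\smallskip
\emph{Step 2: $O^G = K$.} The $\Pr$-algebra $B = O^G$ is simple. Indeed, a nonzero stable ideal of $B$ generates a nonzero $U$-stable ideal of $O$, so it is not contained in $\fm$. It therefore contains a unit of $O$, whose inverse lies in $B$. If $\Pr$ acted nontrivially on $B$, then by Lemma \ref{lemma:simple} the class $y^2$ would vanish in $\opH^2(\Pr,B)$, and hence by inflation in $\calH(O)$. This is impossible, because $y$ divides $\zeta$. So the action is trivial, the proper ideal $B \cap \fm$ is stable, and $B = K$.

\smallskip
\emph{Step 3: $O \cong K[G]$.} Let $x: O \rightarrow K$ be the residue map, and define a map of $G$-algebras $\pi: O \rightarrow K[G]$ by $\pi(b)(g) = x(gb)$ for $g \in kG$. For $f \in I_G$ the element $f \otimes 1 \in A$ is nilpotent, so its image in $O$ is killed by $x$. It follows that the composite $A_0 \rightarrow O \rightarrow K[G]$ is the map \eqref{eq:A0}. Hence $\pi$ is onto.

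The kernel $N$ of $\pi$ has no nonzero $G$-invariants, by Step 2. If $G$ is unipotent, this already gives $N = 0$. In general, suppose $N \neq 0$. Let $J_0$ be the kernel of \eqref{eq:A0}, and let $N'$ be the last nonzero term of the sequence $N, J_0N, J_0^2N, \ldots$. Then $N'$ is a $k[G]$-module with a compatible $G$-action. The fundamental theorem on Hopf modules, which holds for superalgebras by \cite{Takeuchi}, says that such a module is isomorphic to $(N')^G \otimes k[G]$. So $N' = 0$, a contradiction. Thus $\pi$ is an isomorphism.

\smallskip
\emph{Step 4: $O \cong \calO_\rho$.} By Step 3, each $K$-linear functional on $O$ equals $x \circ g$ for a unique $g \in KG$. Define $\rho': K\Pr \rightarrow KG$ by $x \circ h = x \circ \rho'(h)$. Since $x$ is multiplicative, $\rho'$ is a coalgebra map. Since the actions of $\Pr$ and $kG$ commute, $\rho'$ is an algebra antihomomorphism. Composing $\rho'$ with the antipode of $KG$ therefore gives an element $\rho \in \Vrg(K)$. By cocommutativity,
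	\[ \textstyle
	x \circ \wtrho(h) = \sum x \circ h_{(1)} \circ \rho(h_{(2)}) = \sum x \circ \rho'(h_{(1)})\rho(h_{(2)}) = \epsilon(h) \cdot x.
	\]
So $x$ induces a map of $U$-algebras $O \rightarrow \calO_\rho$. Under the identification $\calO_\rho = K[G]$ this map is $\pi$, so it is an isomorphism.
\end{proof}

\section{Cohomological support schemes}

\subsection{Powers and nilpotents}

\begin{proposition} \label{prop:surjective}
For each $g \in k[\Vrg]$ there exists $z \in H(G,k)$ with $\psi_r(z) = g^q$.
\end{proposition}

\begin{proof}
Put $R = k[\Vrg]$ and $\rho = \rho_G$. The $G$-linear inclusion $k[G] \rightarrow R[G] = \calO_\rho$ extends to a $U$-linear map $k[G] \otimes \Pr \rightarrow \calO_\rho$. The defining relations of $A$ hold in $\calO_\rho$, so we obtain a map of $U$-algebras $A \rightarrow \calO_\rho$. Write $\sigma$ for the antipode of $\Pr$. In $RU$ one has $1 \otimes h = \sum \wtrho(h_{(1)}) \cdot (\rho(\sigma h_{(2)}) \otimes 1)$. So the composite of $A \rightarrow \calO_\rho$ with evaluation at $1$ sends $f \otimes h$ to $\pm\subgrp{f,\rho(\sigma h)}$. These elements generate $R$, so $g$ is the image of an even element $a \in A$.

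By Lemma \ref{lemma:powers}, $a^q \in \opH^0(U,A)$. By Proposition \ref{prop:comparison}, there is an $m$ such that $y^m a^q$ is the image of a class $\xi \in \opH^m(U,k)_{\ol{m}}$. Mapping to $\Hbul(U,\calO_\rho)$ and applying \eqref{eq:shapiro} gives $\wtrho^*\xi = y^m \otimes g^q$. Write $\xi = \sum_i z_i \otimes \eta_i$, where the $\eta_i$ are distinct monomials in the generators \eqref{eq:HPr}. Let $z$ be the sum of those $z_i$ for which $\eta_i$ is a power of $y$. Then $z \in H(G,k)$, and $\chi(\eta_i) = 0$ for the remaining $i$. So $g^q = \chi(\wtrho^*\xi) = \psi_r(z)$ by \eqref{eq:graph}.
\end{proof}

Let $M$ be a finite-dimensional $G$-module. Let $I_M$ be the kernel of $H(G,k) \rightarrow \Hbul(G,\End_k(M))$, so that by definition $\abs{G}_M = \Spec(H(G,k)/I_M)$. Let $\calJ_M \subseteq k[\Vrg]$ be the radical ideal of functions that vanish on $\Vrg_M$.

\begin{proposition} \label{prop:ideals}
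One has $\psi_r^{-1}(\calJ_M) = \sqrt{I_M}$.
\end{proposition}

\begin{proof}
Let $z \in H(G,k)$. Write $z = \sum_{n<m} z_n$ with $m > 0$ and $z_n \in \opH^n(G,k)_{\ol{n}}$, and put
	\[ \textstyle
	\zeta = \sum_{n<m} z_n \otimes y^{m-n} \in \opH^m(U,k)_{\ol{m}}, \qquad \Lambda = \End_k(M) \otimes \End_k(L).
	\]
Here $G$ acts on the first factor of $\Lambda$, which has weight $0$, and $\Pr$ acts on the second. We have $\zeta^j = \sum_n (z^j)_n \otimes y^{mj-n}$, and $y$ is not nilpotent on $\End_k(L)$ by Lemma \ref{lemma:pd} with $N = k$. So by the K\"unneth formula, $z \in \sqrt{I_M}$ if and only if $\zeta$ is nilpotent on $\Lambda$.

By Theorem \ref{thm:localization}, this holds if and only if $\wtrho^*\zeta$ is nilpotent on
	\[
	\wtrho^*\Lambda_K = \End_K(\rho^*M_K) \otimes_K \End_K(L_K)
	\]
for all fields $K$ and all $\rho \in \Vrg(K)$. Now $\chi(\wtrho^*\zeta) = \psi_r(z)(\rho)$ by \eqref{eq:graph}. So by Proposition \ref{prop:pd}, applied over $K$, the condition says that $\psi_r(z)(\rho) = 0$ whenever $\pd_{K\Pone}(\rho^*M_K) = \infty$. By Lemma \ref{lemma:closed}, this means that $\psi_r(z) \in \calJ_M$.
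\end{proof}

\subsection{The main theorems}

We use the following standard fact \cite[Tag 0CNF]{Stacks}. If a homomorphism of commutative rings of characteristic $p$ has a kernel consisting of nilpotent elements, and if its image contains all $q$-th powers, then it induces a universal homeomorphism of spectra. When the target is finitely generated as an algebra, the morphism is also finite, being integral and of finite type.

\begin{theorem} \label{thm:spectrum}
Let $G$ be an infinitesimal $k$-supergroup scheme of height $\leq r$. Every element in the kernel of $\psi_r: H(G,k) \rightarrow k[\Vrg]$ is nilpotent, and every $p^r$-th power in $k[\Vrg]$ lies in the image of $\psi_r$. In particular, $\Psi_r: \Vrg \rightarrow \abs{G}$ is a finite universal homeomorphism.
\end{theorem}

\begin{proof}
The statement about the image is Proposition \ref{prop:surjective}. The statement about the kernel follows from Proposition \ref{prop:ideals} for $M = k$, since then $I_M = 0$.
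\end{proof}

\begin{theorem} \label{thm:support}
Let $G$ be an infinitesimal $k$-supergroup scheme of height $\leq r$, and let $M$ be a finite-dimensional $G$-supermodule. Then $\Psi_r^{-1}(\abs{G}_M) = \Vrg_M$, and the induced morphism $\Vrg_M \rightarrow \abs{G}_M$ is a finite universal homeomorphism.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:ideals}, $\psi_r(\sqrt{I_M}) \subseteq \calJ_M$. If $g \in \calJ_M$, then $g^q = \psi_r(z)$ for some $z$ by Proposition \ref{prop:surjective}, and $z \in \sqrt{I_M}$ by Proposition \ref{prop:ideals}. So $\psi_r(I_M)$ and $\calJ_M$ have the same zero set. The first zero set is $\Psi_r^{-1}(\abs{G}_M)$, and the second is $\Vrg_M$ by Lemma \ref{lemma:closed}. The same two propositions show that the kernel of $H(G,k)/I_M \rightarrow k[\Vrg]/\calJ_M$ consists of nilpotent elements and that its image contains all $q$-th powers.
\end{proof}

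\subsection{A consequence}

Detection of nilpotence on subgroups, which is an input to \cite{DK} in the unipotent case, now follows for every infinitesimal $G$.

\begin{corollary}
Let $z \in H(G,k)$. Suppose that, for each field extension $K/k$, the class $z$ has nilpotent restriction to each closed subsupergroup of $G_K$ whose group algebra is a Hopf superalgebra quotient of $K\Pr$. Then $z$ is nilpotent.
\end{corollary}

\begin{proof}
The image of any $\rho \in \Vrg(K)$ is the group algebra of such a subsupergroup, so $\rho^*z$ is nilpotent and $\psi_r(z)(\rho) = 0$. Thus $\psi_r(z)$ is nilpotent, and so is $z$ by Theorem \ref{thm:spectrum}.
\end{proof}

\makeatletter
\renewcommand*{\@biblabel}[1]{\hfill#1.}
\makeatother

\end{document}
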